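\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Lo}{\mathbb L}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Hyperelliptic manifolds in all dimensions]{Hyperelliptic manifolds defined by vector-colorings of simple polytopes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector-coloring $\Lambda$ of a simple $n$-polytope $P$ defines a space $N(P,\Lambda)$ with an action of $\Z_2^r$. An involution is hyperelliptic if its orbit space is $S^n$. For $n\leqslant4$ Erokhovets described the spheres among these spaces, the hyperelliptic involutions in $\Z_2^r$, and the product geometries in which such involutions occur. We solve these problems for all $n$. His criterion for spheres fails for every $n\geqslant5$, and we replace it by a homological one. For linearly independent colorings his bijection between hyperelliptic involutions and Hamiltonian subcomplexes holds in every dimension. For $n\geqslant4$ the geometries that occur are exactly $\Sp^n$, $\Sp^{n-1}\times\R$, $\Sp^{n-2}\times\R^2$, $\Sp^{n-2}\times\Lo^2$, $\Sp^p\times\Sp^q$, $\Sp^p\times\Sp^q\times\R$ and $\Lo^2\times\Lo^2$, and we list all the polytopes. Thus no geometric example of dimension at least five is aspherical. In contrast, we construct in every dimension $n\geqslant 3$ an aspherical small cover that is a two-sheeted branched covering of $S^n$.
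\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The starting point of this paper is a question of N.~Erokhovets \cite[Question~1]{E}, which goes back to A.D.~Mednykh: {\it in which products of spherical, Euclidean and hyperbolic spaces does some coloring of a right-angled polytope give a manifold with a hyperelliptic involution in the group of the coloring?} In \cite{E} it is answered in dimension four. We answer it in all dimensions.

We follow the terminology of \cite{E24,E}. The sign $\simeq$ denotes homeomorphism of spaces or equivalence of complexes, $I=\Delta^1$ is the segment, and $P_k$ is the $k$-gon.

\begin{definition}
A {\it vector-coloring of rank $r$} of a simple $n$-polytope $P$ assigns to its facets $F_v$ vectors $\Lambda_v$ spanning $\Z_2^r$. It defines the space
$$
N(P,\Lambda)=P\times\Z_2^r/\sim,\qquad (p,a)\sim(p,b)\ \text{ if }\ a-b\in\langle\Lambda_v\colon p\in F_v\rangle,
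$$
with an action of $\Z_2^r$. The coloring is {\it linearly independent} if the vectors of the facets through each vertex of $P$ are linearly independent. If moreover $r=n$, then $N(P,\Lambda)$ is a {\it small cover} \cite{DJ91}.
\end{definition}

By \cite[Theorem 5.1]{E24}, $N(P,\Lambda)$ is a closed manifold if and only if at each vertex the {\it distinct} vectors are linearly independent. For $0\ne\tau\in\Z_2^r$ we have $N(P,\Lambda)/\langle\tau\rangle=N(P,\Lambda_\tau)$, where $\Lambda_\tau$ is $\Lambda$ taken modulo $\tau$. The involution $\tau$ is {\it hyperelliptic} if this quotient is homeomorphic to $S^n$. We call the polytope $P$ {\it hyperelliptic} if it has a linearly independent vector-coloring with such an involution $\tau$.

Any coloring $c$ of the facets defines a complex $\C(P,c)$, whose facets are the components of the unions of facets of one color. Two complexes are equivalent if some homeomorphism of the polytopes matches their facets. The model $\C(n,r)$ is the set $\{x\in S^n\colon x_1,\dots,x_r\geqslant0\}$ with the facets $\{x_j=0\}$. The faces $F_u\cap F_v$ of codimension two with $c(u)=c(v)$ are called {\it defining}. The subcomplex $\C(P,c)\subset\partial P$ is {\it Hamiltonian} if they are pairwise disjoint, and {\it proper} if there is at least one of them \cite[\S4.1]{E}. A proper Hamiltonian $\C(n,r)$-subcomplex with $n\geqslant3$ {\it induces} the linearly independent vector-coloring
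\begin{equation}\label{eq:ind}
\Lambda_v=\boldsymbol e_{c(v)}+\chi(v)\boldsymbol e_{r+1}.
\end{equation}
Here $c$ numbers the $r$ facets of the subcomplex, and $\chi(v)\in\Z_2$ differs on the two sides of each defining face. The involution $\boldsymbol e_{r+1}$ is hyperelliptic, and the quotient map is a two-sheeted covering of $S^n$ branched over the preimage of the defining faces \cite[\S\S4.5, 4.6]{E}. For $n=3$ this is the construction of Mednykh and Vesnin \cite{M90,VM99}, which gives the geometries $\Sp^3$, $\R^3$, $\Lo^3$, $\Sp^2\times\R$ and $\Lo^2\times\R$.

It is proved in \cite{E24} for $n=3$ and in \cite{E} for $n=4$ that $N(P,\Lambda)\simeq S^n$ exactly when $\C(P,\Lambda)\simeq\C(n,r)$, and that every hyperelliptic involution in $\Z_2^r$ comes from a Hamiltonian subcomplex. For general $n$, \cite{E} gives a necessary condition in terms of rational homology.

{\bf Our first main result} (Theorem~\ref{th:sphere} and Example~\ref{ex:fail}) is a criterion valid in all dimensions: {\it $N(P,\Lambda)\simeq S^n$ if and only if the distinct vectors of $\Lambda$ form a basis and every proper union of color classes is $\Z$-acyclic. For each $n\geqslant5$ this does not imply $\C(P,\Lambda)\simeq\C(n,r)$.} The criterion is a short application of Davis's theory of reflection groups \cite{D08}.

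{\bf Our second main result} (Theorem~\ref{th:bij}) is that {\it for linearly independent colorings the hyperelliptic involutions correspond bijectively to the Hamiltonian subcomplexes inducing the coloring, in every dimension.} For $n\geqslant5$ linear independence cannot be omitted.

{\bf Our third main result} (Theorem~\ref{th:geom}) answers the question above. {\it A compact right-angled polytope of dimension $n\geqslant4$ in a product of spherical, Euclidean and hyperbolic spaces is hyperelliptic if and only if it is combinatorially one of}
$$
\Delta^n,\qquad \Delta^p\times\Delta^q,\qquad \Delta^p\times\Delta^q\times I,\qquad \Delta^{n-2}\times P_k,\qquad P_5\times P_5 .
$$
All these examples were found in \cite{E}. The last one gives the double covering of $S^4$ branched over the link of five tori of Ivan\v si\'c \cite{I04}, studied by Martelli \cite{M24}. We prove that there are no others. Previously, in dimensions $n\geqslant5$ only $\R^n$ and $\Lo^n$ had been excluded \cite{E}. The uniqueness of $P_5\times P_5$ in $\Lo^2\times\Lo^2$ is new also for $n=4$.

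The list might suggest that aspherical hyperelliptic manifolds $N(P,\Lambda)$ disappear above dimension four. {\bf Our fourth main result} (Theorem~\ref{th:flag}) shows that they do not: {\it for every $n\geqslant3$ and each of the three possible values $r=n-1,n,n+1$ there is a flag simple $n$-polytope with a proper Hamiltonian $\C(n,r)$-subcomplex. In particular, aspherical hyperelliptic small covers exist in all these dimensions.} A four-dimensional hyperelliptic small cover was found by A.~Koretskii (see \cite[\S4.7]{E}). We know of no earlier one in higher dimensions, aspherical or not. Branched coverings obtained by merging facets were recently used by Lin and Martelli \cite{LM26} to construct hyperbolic orbifold structures on symplectic four-manifolds.

The paper is organized as follows. Section~\ref{sec:sphere} contains the criterion for spheres. In Section~\ref{sec:tree} we translate hyperellipticity into a property of colored simplicial spheres. In Section~\ref{sec:geom} we study this property for products and classify the geometries. In Section~\ref{sec:flag} we construct hyperelliptic small covers and then make them aspherical by subdivisions.

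\section{A criterion when $N(P,\Lambda)\simeq S^n$}\label{sec:sphere}

Let $K=K_P$ be the boundary complex of the simplicial polytope dual to $P$. Its vertices are the facets of $P$, and its simplices $\sigma$ correspond to the faces $F_\sigma=\bigcap_{v\in\sigma}F_v$. We call such complexes {\it polytopal spheres}. A {\it coloring} is a surjection $c$ from the vertices onto $[r]=\{1,\dots,r\}$. For $\omega\subset[r]$ let $K_\omega$ be the subcomplex induced on the vertices with colors in $\omega$. We use the same notation for other colored complexes and for sets of vertices. Let $G_j$ be the union of the facets of color $j$, and put
$$
U_\omega=\bigcup_{j\in\omega}G_j,\qquad G_\omega=\bigcap_{j\in\omega}G_j .
$$
By the nerve theorem $U_\omega$ is homotopy equivalent to $K_\omega$.

We call $\omega$ {\it proper} if $\varnothing\ne\omega\ne[r]$. A space is {\it acyclic} if its reduced integral homology vanishes. The empty space is not acyclic, since $\widetilde H_{-1}(\varnothing)=\Z$. By Alexander duality $K_\omega$ is acyclic if and only if $K_{[r]\setminus\omega}$ is, and the same holds over $\Q$.

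\begin{definition}
A coloring of a polytopal sphere $K$ is {\it spherical} if $K_\omega$ is acyclic for every proper $\omega$.
\end{definition}

\begin{lemma}\label{lem:MV}
A coloring is spherical if and only if $G_\omega$ is acyclic for every proper $\omega$. In this case $G_{[r]}$ has the homology of $S^{n-r}$, where $S^{-1}=\varnothing$. In particular, $r\leqslant n+1$.
\end{lemma}
\begin{proof}
If every nonempty proper subfamily of polyhedra $A_1,\dots,A_k$ has acyclic union, then $\widetilde H_q(\bigcap A_i)\cong\widetilde H_{q+k-1}(\bigcup A_i)$. This follows by induction from the Mayer--Vietoris sequence, on passing to the family $A_i\cap A_k$, $i<k$. Apply it to $\{G_j\}_{j\in\omega}$, using induction on $|\omega|$ for the ``if'' part.
\end{proof}

We need the following special case of results of Davis.

\begin{theorem}[{\cite[Theorems 8.1.2 and 9.1.3]{D08}}]\label{th:D}
Let $\Lambda_v=\boldsymbol e_{c(v)}$ for a coloring $c$. Then
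$$
H_*(N(P,\Lambda))\cong\bigoplus_{\omega\subset[r]}H_*(P,U_\omega).
$$
If the sets $G_j$ are connected and pairwise intersect, then $N(P,\Lambda)$ is simply connected.
\end{theorem}

\begin{theorem}\label{th:sphere}
For a vector-coloring $\Lambda$ of a simple $n$-polytope $P$, $n\geqslant2$, the following are equivalent:
\begin{enumerate}
\item $N(P,\Lambda)\simeq S^n$;
\item $N(P,\Lambda)$ is a closed manifold with the integral homology of $S^n$;
\item the distinct vectors of $\Lambda$ form a basis, and the coloring by these vectors is spherical.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2). Let $c$ be the coloring by the distinct vectors, and let $\Lambda'_v=\boldsymbol e_{c(v)}$. Then $\Lambda=\pi\circ\Lambda'$ for a linear surjection $\pi$. By the manifold criterion, $\ker\pi$ acts freely on the connected space $N(P,\Lambda')$, and the quotient is $N(P,\Lambda)$. So $H_1(N(P,\Lambda))=0$ surjects onto $\ker\pi$, and $\pi$ is an isomorphism. In Theorem~\ref{th:D} the sets $\omega=\varnothing$ and $\omega=[r]$ contribute $\Z$ in degrees $0$ and $n$. Hence all other summands vanish, which gives (3).

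Assume (3). Then $N(P,\Lambda)$ is a closed manifold, and it is a homology sphere by the same formula. All the sets $G_j$ and $G_i\cup G_j$ are connected, since each is acyclic or equal to $\partial P$. So $N(P,\Lambda)$ is simply connected. Now (1) follows from the topological Poincar\'e conjecture, which is known in all dimensions.
\end{proof}

\begin{example}\label{ex:fail}
Let $n\geqslant5$, and let $A$ be the Poincar\'e homology sphere with an open ball removed. It is acyclic and not simply connected. It embeds smoothly in $S^4$ as the fiber of the $5$-twist-spun trefoil \cite{Z65}, so we may regard it as a subpolyhedron of $\partial\Delta^n$.

Place the origin inside $\Delta^n$. Choose an essential central hyperplane arrangement such that the cone over $A$ is a union of its cones. Its fan is the normal fan of a zonotope, so its barycentric subdivision gives a polytopal sphere $K=K_P$ containing a copy of $A$ as an induced subcomplex.

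Give the vertices of $A$ the vector $\boldsymbol e_1$ and all other vertices the vector $\boldsymbol e_2$. By Alexander duality and Theorem~\ref{th:sphere}, $N(P,\Lambda)\simeq S^n$. However, $G_1$ is not simply connected, so $\C(P,\Lambda)\not\simeq\C(n,2)$.

Now change the vector of one vertex of $A$ to $\boldsymbol e_1+\boldsymbol e_3$. The new coloring defines a closed manifold with the hyperelliptic involution $\boldsymbol e_3$. This involution does not come from a $\C(n,2)$-subcomplex, because the complex of its quotient is the one just constructed.
\end{example}

\section{Hyperelliptic involutions and tree colorings}\label{sec:tree}

\begin{definition}
A set of vertices is {\it rainbow} if its colors are distinct. A coloring of a simplicial complex is {\it sparse} if each simplex contains at most one monochromatic edge. A {\it tree coloring} is a sparse spherical coloring.
\end{definition}

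Sparseness of $K_P$ means that the defining faces are pairwise disjoint. For a sparse coloring and $\omega\neq\varnothing$ we define a graph $\Gamma_\omega$, a version of the adjacency graphs of \cite{E}. Its vertices are the rainbow simplices with color set $\omega$. Its edges are the simplices with color set $\omega$ and $|\omega|+1$ vertices; each of them joins the two rainbow simplices with color set $\omega$ that it contains.

\begin{proposition}\label{pr:tree}
For a sparse coloring of $K_P$ in $r$ colors, $n\geqslant3$, the following are equivalent:
\begin{enumerate}
\item it is a tree coloring;
\item $\Gamma_\omega$ is a tree for every proper $\omega$;
\item the sets $G_j$ are connected and $\C(P,c)\simeq\C(n,r)$.
\end{enumerate}
In this case $n-1\leqslant r\leqslant n+1$, and $\Gamma_{[r]}$ is a cycle if $r=n-1$.
\end{proposition}
\begin{proof}
The set $G_\omega$ is the union of the faces $F_\sigma$ over the vertices $\sigma$ of $\Gamma_\omega$. By sparseness no three of these faces meet, and two of them meet, in a common facet, exactly when they are adjacent in $\Gamma_\omega$. So $G_\omega$ is homotopy equivalent to $\Gamma_\omega$. Lemma~\ref{lem:MV} now shows that (1) and (2) are equivalent, and that they imply $-1\leqslant n-r\leqslant1$. It also shows that (3) implies (1), since in $\C(n,r)$ the intersection of a proper family of facets is a ball.

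Assume (1) and (2). For proper $\omega$, the set $G_\omega$ consists of polytopes glued along disjoint facets in the pattern of a tree. Hence it is a PL ball of dimension $n-|\omega|$. Its boundary is the union of the remaining facets, that is, $\bigcup_{j\notin\omega}G_{\omega\cup\{j\}}$. The same description holds for $G_\varnothing:=P$. The set $G_{[r]}$ is a closed manifold of dimension $n-r\leqslant1$ with the homology of a sphere, so it is empty, two points, or a circle.

The model $\C(n,r)$ has the same properties. Choose a homeomorphism of $G_{[r]}$ onto the corresponding sphere in the model, and extend it by coning over the balls $G_\omega$ in order of decreasing $|\omega|$. This proves (3).
\end{proof}

\begin{theorem}\label{th:bij}
Let $\Lambda$ be a linearly independent vector-coloring of rank $r+1$ of a simple $n$-polytope $P$, $n\geqslant3$. Then $\tau\mapsto\C(P,\Lambda_\tau)$ is a bijection from the hyperelliptic involutions in $\Z_2^{r+1}$ to the proper Hamiltonian $\C(n,r)$-subcomplexes of $\partial P$ that induce $\Lambda$ up to a change of basis.

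In particular, $P$ is hyperelliptic if and only if $K_P$ has a tree coloring with a monochromatic edge.
\end{theorem}
\begin{proof}
Let $\tau$ be hyperelliptic. By Theorem~\ref{th:sphere} the distinct vectors of $\Lambda_\tau$ form a basis and define a spherical coloring $c$. For every monochromatic edge $uv$ we have $\Lambda_u+\Lambda_v=\tau$. Two such edges in one simplex would give a linear dependence, so $c$ is sparse. By Proposition~\ref{pr:tree}, $\C(P,\Lambda_\tau)$ is a Hamiltonian $\C(n,r)$-subcomplex. In a suitable basis with $\boldsymbol e_{r+1}=\tau$ the coloring $\Lambda$ has the form \eqref{eq:ind}. Since its rank is $r+1$, some color class has more than one vertex. This class is connected, so the subcomplex is proper. The involution is recovered from any defining face as $\Lambda_u+\Lambda_v$.

Conversely, if $\Lambda$ has the form \eqref{eq:ind}, then $\boldsymbol e_{r+1}$ is hyperelliptic by Proposition~\ref{pr:tree} and Theorem~\ref{th:sphere}, and it is sent to the given subcomplex. Finally, in a tree coloring each color class spans a tree. So $\chi$ exists, and \eqref{eq:ind} is linearly independent by sparseness.
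\end{proof}

\section{Geometric hyperelliptic manifolds $N(P,\Lambda)$}\label{sec:geom}

The sphere dual to a product of polytopes is the join of the spheres dual to the factors. We therefore study tree colorings of joins.

\subsection{Products of two polytopes of dimension at least two}

A graph is {\it split} if its vertices can be partitioned into a clique and an independent set. By the theorem of F\"oldes and Hammer \cite{FH77}, a graph is split if and only if it has no induced $4$-cycle, $5$-cycle, or complement of a $4$-cycle.

\begin{proposition}\label{pr:prod}
Let $Q_1$, $Q_2$ be simple polytopes of dimension at least $2$, and let $Q_1\times Q_2$ be hyperelliptic. Then either both factors are pentagons, or one factor is a simplex and the other has a facet which is a simplex.
\end{proposition}
\begin{proof}
Fix a tree coloring of $K=A*B$, where $A=K_{Q_1}$ and $B=K_{Q_2}$. It has $r\geqslant n-1\geqslant3$ colors. Let $S$ be the set of colors used in both $A$ and $B$. Let $X$ and $Y$ be the sets of colors used only in $A$ and only in $B$. We record four facts.
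\begin{itemize}
\item[(a)] For proper $\omega$, one of $A_\omega$, $B_\omega$ is $\Q$-acyclic. This is the K\"unneth formula for $K_\omega=A_\omega*B_\omega$.
\item[(b)] $A_S$ and $B_S$ are nonempty and connected. Indeed, if $X=\varnothing$, then $A_S=A$. Otherwise $A_X=K_X$ is acyclic, and so is $A_S$ by Alexander duality in $A$.
\item[(c)] $A_S$ and $B_S$ have no monochromatic edges, since such an edge would lie in a monochromatic triangle of $K$.
\item[(d)] For distinct $i,j\in S$, at most one of $A$, $B$ has an edge with colors $i,j$. Otherwise the join of two such edges would violate sparseness.
\end{itemize}

{\it Case 1: $|S|\geqslant2$.} By (a), (c) and (d), for distinct $i,j\in S$ one of $A_{\{i,j\}}$, $B_{\{i,j\}}$ is a tree and the other has no edges. Define a graph $H$ on $S$ by joining $i$ and $j$ when $A_{\{i,j\}}$ is a tree. Its complement $\overline H$ plays the same role for $B$. Both graphs are connected by (b).

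Suppose that $H$ is split, with clique $S_1$ and independent set $S_2$. If $|S_1|\leqslant1$, then either $H$ has no edges or, being connected, it has a vertex adjacent to all others. The first contradicts the connectedness of $H$, and the second that of $\overline H$. So $|S_1|\geqslant2$, and symmetrically $|S_2|\geqslant2$. Thus $A_{S_2}$ and $B_{S_1}$ are discrete sets with at least two points each. By Alexander duality $A_{X\cup S_1}$ is not $\Q$-acyclic. This contradicts (a) for $\omega=X\cup S_1$.

So $H$ is not split. After exchanging $A$ and $B$ if necessary, $H$ has an induced $k$-cycle, $k\in\{4,5\}$, on a set $\omega\subset S$. Let $a_i$ be the number of vertices of $A$ of color $i$, with the colors of $\omega$ numbered cyclically. The complex $A_\omega$ is a graph, and its Euler characteristic is
$$
\sum_{i\in\omega}a_i-\sum_{i\in\omega}(a_i+a_{i+1}-1)=k-\sum_{i\in\omega}a_i\leqslant0 .
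$$
So it is not $\Q$-acyclic. Neither is $B_\omega$: for $k=4$ it is disconnected, and for $k=5$ the same computation applies to it. By (a), $\omega=[r]$, so $A=A_\omega$ and $B=B_\omega$. As $B$ is connected, $k=5$. The spheres $A$ and $B$ are graphs, hence have Euler characteristic zero, and the formula shows that each has five vertices.

{\it Case 2: $|S|=1$.} By (b) and (c), $A_S$ and $B_S$ are single vertices $u$ and $v$. We use the following observation. Suppose that a colored complex $L$ has no monochromatic edges and that $L_\eta$ is acyclic whenever $1\leqslant|\eta|\leqslant k$, where $k\geqslant1$. Then $L$ has one vertex of each color, and any $k$ of its vertices span a simplex. Indeed, a minimal non-face induces a sphere.

By sparseness at most one of $A$, $B$ has a monochromatic edge; say $B$ has none. Since $B_\eta=K_\eta$ is acyclic for all nonempty $\eta\subset Y$, the complex $B_Y$ is a simplex. The sphere $B$ has only one further vertex, so it is the boundary of a simplex.

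The link $L=\lk_A u$ has colors in $X$. It has no monochromatic edges, because $uv$ is monochromatic. If $|X|=1$, then $L$ is a zero-dimensional sphere. Otherwise let $\varnothing\ne\xi\subsetneq X$. Then $A_\xi$ and $A_{X\setminus\xi}$ are acyclic, and so is $A_{\xi\cup S}$ by duality. The last complex is $A_\xi$ with a cone attached along $L_\xi$, so $L_\xi$ is acyclic. By the observation, the sphere $L$ is the boundary of a simplex. Thus the facet $F_u$ of $Q_1$ is a simplex.
\end{proof}

\subsection{Prisms}

A complex is {\it flag} if every clique of its graph is a simplex, and $P$ is {\it flag} if $K_P$ is. Links in a flag complex are flag. A flag sphere is not a cone, so each of its vertices has a non-neighbor. By induction, a flag polytopal sphere of dimension $d-1$ has at least $2d$ vertices.

\begin{proposition}\label{pr:prism}
If $Q$ is a flag simple polytope of dimension $d\geqslant3$, then $Q\times I$ is not hyperelliptic.
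\end{proposition}
\begin{proof}
Suppose that $K=A*\{b_0,b_1\}$, where $A=K_Q$, has a tree coloring. Put $S=\{c(b_0),c(b_1)\}$, $X=[r]\setminus S$ and $T=A_S$. Since $r\geqslant3$, the set $X$ is nonempty. For nonempty $\xi\subset X$ the complex $A_\xi=K_\xi$ is acyclic. By duality, merging the colors of $S$ into one color $*$ gives a spherical coloring of $A$.

If a simplex of $A$ meets $T$, then it is rainbow in the original coloring, since adding $b_0$ or $b_1$ creates a monochromatic edge. So the merged coloring is sparse, and it is a tree coloring. By Proposition~\ref{pr:tree}, $|X|\leqslant d$, the complex $T$ is a tree, and $\Gamma_{\{*,x\}}$ is connected for every $x\in X$.

The vertices of $\Gamma_{\{*,x\}}$ are the edges of $A$ from $T$ to color $x$. Its edges are the triangles formed by an edge of $T$ and a vertex of color $x$. The number of vertices of a connected graph exceeds the number of its edges by at most one. Summing over $x$ gives
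\begin{equation}\label{eq:count}
\sum_{v\in V(T)}\deg_A v-\sum_{e\in E(T)}\bigl(|V(\lk_Ae)|+2\bigr)\leqslant|X|\leqslant d .
\end{equation}
For an edge $e=vv'$ we have $\deg_Av\geqslant|V(\lk_Ae)|+2$, since $v'$ has a non-neighbor in the flag sphere $\lk_Av$. Choose a root of $T$ and match each edge with its end farther from the root. Then the left side of \eqref{eq:count} is at least the degree of the root in $A$, which is at least $2(d-1)>d$. This is a contradiction.
\end{proof}

\subsection{The list of geometries}

As in \cite{E}, a right-angled polytope in a product geometry is a product of compact right-angled polytopes in the factors. We split Euclidean factors into lines, and regard every one-dimensional factor as $\R$. Then each factor of the polytope is a segment, a simplex $\Delta^p\subset\Sp^p$ with $p\geqslant2$, or a hyperbolic polytope. Compact right-angled hyperbolic polytopes exist only in dimensions at most $4$. They are flag and have no triangular or quadrangular $2$-faces (see \cite{VS88,V17}). So the combinatorial type of a factor determines its geometry.

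\begin{theorem}\label{th:geom}
A compact right-angled polytope $P$ of dimension $n\geqslant4$ in a product of spherical, Euclidean and hyperbolic spaces is hyperelliptic if and only if it is combinatorially one of
$$
\Delta^n,\quad \Delta^p\times\Delta^q,\quad \Delta^p\times\Delta^q\times I,\quad \Delta^{n-2}\times P_k,\quad P_5\times P_5\qquad(p,q\geqslant1,\ k\geqslant5).
$$
Hence the geometries of dimension $n\geqslant4$ that contain a hyperelliptic right-angled polytope are exactly
\begin{gather*}
\Sp^n,\qquad \Sp^{n-1}\times\R,\qquad \Sp^{n-2}\times\R^2,\qquad \Sp^{n-2}\times\Lo^2,\\
\Sp^p\times\Sp^q,\qquad \Sp^p\times\Sp^q\times\R\quad(p,q\geqslant2),\qquad \Lo^2\times\Lo^2 .
\end{gather*}
\end{theorem}
\begin{proof}
Proper Hamiltonian $\C(n,r)$-subcomplexes in all the listed polytopes are constructed in \cite[\S4.7]{E}. It is also proved there that a simple $4$-polytope with such a subcomplex has a triangular or quadrangular $2$-face.

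Let $P$ be hyperelliptic. If $P$ has a single factor, the fact just quoted excludes $\Lo^4$, so $P=\Delta^n$. If $P=Q\times I$ with a single factor $Q$, then $Q$ is a simplex by Proposition~\ref{pr:prism}.

In all other cases the factors can be divided into two groups, each of total dimension at least $2$. By Proposition~\ref{pr:prod}, either $P=P_5\times P_5$, or $P=\Delta^p\times Q$, where $Q$ is a product of some of the factors and has a simplex facet. If $Q$ is a single factor, it is a simplex or a polygon. Otherwise $Q=\Delta^q\times I$, because a simplex is not a product of two polytopes of positive dimension.
\end{proof}

\section{Aspherical hyperelliptic manifolds $N(P,\Lambda)$}\label{sec:flag}

We first construct tree colorings with $n-1$ colors. Then we show that every polytopal sphere with a tree coloring has a flag polytopal subdivision with a tree coloring in the same colors. The four-dimensional member of the first family serves as a local model in the second step.

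\subsection{Hyperelliptic small covers}

The following polytope is a cyclic analogue of the Klee--Minty cube \cite{KM72}.

\begin{construction}\label{con:Q}
Let $r\geqslant2$ and $\delta=2\pi/(3r)$. For $t\in\Z/3r$ and $p\in\R^2$ put
$$
\ell_t(p)=p_1\cos t\delta+p_2\sin t\delta,\qquad \mu_t=\max(\ell_t,\ell_{t+r},\ell_{t+2r}).
$$
The {\it color} of $t$ is its residue modulo $r$. The symbols $\mu_t$, $h_t$, $y_t$ depend only on the color of $t$. For $\theta>1$ let $Q(r)$ be the set of $(h,p)\in\R^r\times\R^2$ satisfying $\sum_j h_j=1$ and the inequalities
$$
x_t\colon\ \ell_t(p)\leqslant h_t\quad(t\in\Z/3r),\qquad y_j\colon\ h_j\leqslant\theta h_{j-1}\quad(j\in\Z/r).
$$
Both $x_t$ and $y_t$ receive the color of $t$.
\end{construction}

\begin{proposition}\label{pr:seed}
For a suitable $\theta$, the set $Q(r)$ is a simple polytope of dimension $r+1$ with $4r$ facets. The maximal simplices of $K_{Q(r)}$ are the sets
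\begin{equation}\label{eq:max}
\{x_t,y_t\}\cup\{x_{t-1}\text{ or }x_{t+r-1}\}\cup\bigcup_{s=t+1}^{t+r-2}\{x_s\text{ or }y_s\},\qquad t\in\Z/3r,
\end{equation}
and the coloring is a tree coloring.
\end{proposition}
\begin{proof}
{\it Step 1: the choice of $\theta$.} On $Q(r)$ we have $h_j\geqslant\mu_j\geqslant|p|/2$. If one $h_j$ vanished, all would, so all $h_j$ are positive. The point with $p=0$ and equal $h_j$ satisfies all inequalities strictly. So $Q(r)$ is a polytope of dimension $r+1$.

Let $R_t$ be the open ray with polar angle $(t-1)\delta+\pi/3$. On $R_t$ we have $\mu_{t-1}=\ell_{t-1}=\ell_{t+r-1}=|p|/2$. For $t\leqslant s\leqslant t+r-2$ we have $\mu_s=\ell_s>|p|/2$ there, and no other form of this color attains $\mu_s$.

The ratio $\mu_j/\mu_{j-1}$ equals $\lambda=2\cos(\pi/3-\delta)>1$ on the rays $R_t$ with $t$ of color $j$. It is less than $1$ on those with $t$ of color $j+1$. Between these rays it is a ratio of two linear forms, hence a strictly monotone function of the angle.

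Take $\theta<\lambda$ close to $\lambda$, with $\theta^2>\lambda$. Then $\{p\ne0\colon\mu_j\geqslant\theta\mu_{j-1}\}$ is a union of three narrow sectors $\Sigma_t\supset R_t$, with $t$ of color $j$, and equality holds exactly on their boundary rays. We may assume that the $3r$ sectors are disjoint. We may also assume that on $\Sigma_t$ we have $\mu_{t-1}<\mu_{t-2}$, and that for $t\leqslant s\leqslant t+r-2$ only $\ell_s$ attains $\mu_s$.

{\it Step 2: the vertices.} If $x_{t-1}$ and $x_{t+r-1}$ were both tight at a point, then $p\in R_t$ and $\mu_t\leqslant h_t\leqslant\theta h_{t-1}=\theta\mu_{t-1}$, contrary to $\theta<\lambda$. If $x_t$ and $y_t$ are both tight, then $\ell_t=\mu_t=\theta h_{t-1}\geqslant\theta\mu_{t-1}$, so $p\in\Sigma_t$. Hence at any point at most one color has two tight inequalities, and no color has three. At a vertex, therefore, exactly $r+1$ inequalities are tight: a pair $x_t,y_t$ and one of each other color. So $Q(r)$ is simple and the coloring is sparse.

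At such a vertex
$$
h_{t-1}=\mu_t/\theta\leqslant\lambda\mu_{t-1}/\theta<\theta\mu_{t-2}\leqslant\theta h_{t-2},
$$
so $y_{t-1}$ is not tight. Thus $h_{t-1}=\mu_{t-1}$, the point $p$ lies on a boundary ray of $\Sigma_t$, and the tight set has the form \eqref{eq:max}.

Conversely, take $p$ on a boundary ray of $\Sigma_t$. On one of the two rays $\mu_{t-1}=\ell_{t-1}$, and on the other $\mu_{t-1}=\ell_{t+r-1}$. Put $h_{t-1}=\mu_{t-1}$ and $h_t=\mu_t$. For $s=t+1,\dots,t+r-2$ successively choose $h_s=\mu_s$ or $h_s=\theta h_{s-1}$. For every color $s$ other than that of $t$ we have $\mu_s<\theta\mu_{s-1}\leqslant\theta h_{s-1}$, so all inequalities hold. After rescaling, this realizes every set \eqref{eq:max}.

{\it Step 3: the graphs $\Gamma_\omega$.} Let $\omega$ be proper and $k=|\omega|$. A rainbow simplex with color set $\omega$ is determined by the set $J$ of indices of its vertices $x_t$. By \eqref{eq:max}, the sets $J$ that occur are exactly those with colors in $\omega$ that lie in an interval of $r$ consecutive residues. Counting nonempty sets by their first element, we find that $\Gamma_\omega$ has $1+3k\,2^{k-1}$ vertices. Each of the $3k$ monochromatic edges $x_ty_t$ with color in $\omega$ contributes $2^{k-1}$ edges to $\Gamma_\omega$. It remains to prove that $\Gamma_\omega$ is connected.

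Write $t\in\omega$ when the color of $t$ is in $\omega$. By \eqref{eq:max}, for $t\in\omega$ the sets $J$ and $J\cup\{t\}$ are adjacent in each of the following cases:
\begin{itemize}
\item[(i)] $J\subset[t+1,t+r-1]$, and $t-1\notin\omega$ or $t+r-1\in J$;
\item[(ii)] $t-1\in J\subset\{t-1\}\cup[t+1,t+r-2]$.
\end{itemize}
Let $t\leqslant q\leqslant t+r-1$ and $t,\dots,q\in\omega$. Let $J\subset[q+1,t+r-1]$, and suppose that $t-1\notin\omega$ or $t+r-1\in J$. We claim that $J$ is connected to $J\cup\{q\}$. For $q=t$ this is (i). For $q>t$ use the recursion of the Chinese rings puzzle:
$$
J,\qquad J\cup\{q-1\},\qquad J\cup\{q-1,q\},\qquad J\cup\{q\}.
$$
The first and last steps exist by induction on $q$, and the middle step is (ii).

Now take any nonempty vertex $J\cup\{q\}$ with first element $q\notin J$. Let $t\leqslant q$ be the largest integer such that $t-1\notin\omega$ or $t+r-1\in J$. Since $\omega$ is proper, $t\geqslant q-r+2$. By maximality the hypotheses of the claim hold, so $q$ can be removed. Thus every vertex is connected to $J=\varnothing$, and Proposition~\ref{pr:tree} finishes the proof.
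\end{proof}

\subsection{Subdivisions that preserve tree colorings}

Let $\tau$ be a simplex of $K$ with at least two vertices. Let $B$ be the boundary complex of a simplicial polytope of dimension $|\tau|$ with one facet removed, and identify this facet with $\tau$. A Schlegel diagram \cite{Z95} realizes $B$ as a linear subdivision of $\tau$ with $\partial B=\partial\tau$. {\it Inserting $B$ into $\tau$} means replacing $\tau*\lk\tau$ by $B*\lk\tau$. The stellar subdivision at $\tau$ is the case $B=w*\partial\tau$.

\begin{lemma}\label{lem:ins}
Let $K$ be a polytopal sphere with a tree coloring. Extend the coloring of $\tau$ to $B$, using only the colors $c(\tau)$, so that $B_\eta$ is acyclic for $\varnothing\ne\eta\subsetneq c(\tau)$. Then the result $K'$ of the insertion is a polytopal sphere with a spherical coloring. This is a tree coloring in each of the following cases:
\begin{enumerate}
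\item $\tau$ contains a monochromatic edge and $B$ is sparse;
\item $\tau=uv$, the subdivision is stellar with $c(w)=c(v)$, and $\sigma\setminus\{u\}$ is rainbow for every simplex $\sigma\supset\tau$.
\end{enumerate}
The condition on $B_\eta$ holds for every stellar subdivision with $c(w)\in c(\tau)$.
\end{lemma}
\begin{proof}
Realize $K$ as the boundary of a polytope containing the origin in its interior, with gauge function $\phi$. Send the viewpoint of the Schlegel diagram to infinity by a projective map. Then the maximal simplices of $B$ become the domains of linearity of a convex function $\psi$ on $\tau$ that vanishes on $\partial\tau$. Extend $\psi$ homogeneously, and on each cone of $K$ put $\psi(\sum a_vv)=\psi(\sum_{v\in\tau}a_vv)$. For small $\varepsilon>0$ the function $\phi+\varepsilon\psi$ is linear on the cones of $K'$ and strictly convex across each of their walls. Its unit ball has boundary complex $K'$.

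Let $\omega$ be proper and $L=\lk\tau$. If $c(\tau)\subset\omega$, then $K'_\omega$ is a subdivision of $K_\omega$. If $c(\tau)\cap\omega=\varnothing$, then $K'_\omega=K_\omega$. Otherwise $K'_\omega$ is the union of the acyclic complexes $K_\omega$ and $B_\omega*L_\omega$, whose intersection $\tau_\omega*L_\omega$ is acyclic. So the coloring is spherical.

In case (1) the simplices of $L$ are rainbow and avoid the colors $c(\tau)$, so $K'$ is sparse. In case (2), replacing $v$ by $w$ in $\sigma$ does not change the colors, and replacing $u$ by $w$ gives a simplex whose only monochromatic edge is $vw$. Finally, for a stellar subdivision each $B_\eta$ in question is a simplex.
\end{proof}

\begin{definition}
A colored complex is {\it weakly flag} if every minimal non-face uses at most two colors. Equivalently, a set $\sigma$ of vertices is a simplex whenever all its {\it two-color parts} $\sigma_{\{i,j\}}$ are simplices, where $i=j$ is allowed.
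\end{definition}

We will use the following description of non-faces after a stellar subdivision of an edge $uv$ by a vertex $w$. A minimal non-face not containing $w$ is either $\{u,v\}$ or an old minimal non-face not containing $\{u,v\}$. A minimal non-face containing $w$ has the form $\{w\}\cup\rho$, where
\begin{equation}\label{eq:nonface}
\rho=\sigma\setminus\{u,v\}\ \text{ for an old minimal non-face $\sigma$ meeting }\{u,v\}.
\end{equation}
If $|\rho|\geqslant2$, then $\rho$ is an old simplex with vertices in $\lk(uv)$ and a minimal non-face of this link.

\begin{lemma}\label{lem:B}
There is a sparse three-colored complex $B$, obtained from the boundary of a simplicial $4$-polytope by removing a facet $\{u,v,a,b\}$ with $c(a)=c(b)$, such that:
\begin{enumerate}
\item the colors of $u,v,a$ are distinct, and $B_\eta$ is acyclic for proper $\eta$;
\item $\lk_B(uv)$ is a path $a,u_1,b$, where $u_1$ is an interior vertex of color $c(u)$;
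\item the stellar subdivision $B'$ at $uv$ by a vertex $w$ of color $c(v)$ is weakly flag, and $\partial B'$ is an induced subcomplex of $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=K_{Q(3)}$. Its vertices are $y_0,y_1,y_2$ and $x_t$, $t\in\Z/9$, and its tetrahedra are
$$
\{x_t,y_t\}\cup\{x_{t-1}\text{ or }x_{t+2}\}\cup\{x_{t+1}\text{ or }y_{t+1}\}.
$$
A minimal non-face with three colors is either a rainbow triple or a monochromatic edge $e$ together with two vertices of $\lk e$ of different colors. The second case does not occur, since $\lk e$ is a $4$-cycle with alternating colors. Two vertices $x_s,x_t$ are adjacent exactly when $s-t\in\{\pm1,\pm2\}$. So the indices of pairwise adjacent vertices $x_t$ lie among three consecutive residues, and every rainbow clique containing some $x_t$ is a simplex. Thus $\{y_0,y_1,y_2\}$ is the only minimal non-face with three colors.

The link of $y_1y_2$ is the hexagon $x_0x_1x_3x_4x_6x_7$. It is an induced subcomplex with alternating colors $0$ and $1$. Subdivide $y_1y_2$ by a vertex of color $2$. By Lemma~\ref{lem:ins}(2) the result $E'$ is a polytopal sphere with a tree coloring. By the description of non-faces it is weakly flag.

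The tetrahedra of $E$ containing $x_0x_2$ are obtained by adding $\{y_0,x_1\}$, $\{y_0,y_1\}$ or $\{x_1,y_1\}$. None contains $y_1y_2$, so they are unchanged in $E'$. Put $(u,v,a,b)=(x_0,x_2,x_1,y_1)$ and $u_1=y_0$, and let $B$ be $E'$ without the facet $\{u,v,a,b\}$. Then (1) and (2) hold.

The additional minimal non-face $\{u,v,a,b\}$ of $B$ contains $uv$, so it is not minimal in $B'$. By (2), the only minimal non-face of $B'$ that contains $w$ and has at least three vertices is $\{w,a,b\}$, and it has two colors. Finally, $\partial B'$ has the vertices $u,v,w,a,b$ and the minimal non-faces $\{u,v\}$ and $\{w,a,b\}$. Both are non-faces of $B'$. This proves (3).
\end{proof}

\subsection{Removing an edge}

Subdividing an edge by a vertex of the color of one of its ends usually destroys sparseness. The next lemma repairs this.

\begin{lemma}\label{lem:edge}
Let $K$ be a polytopal sphere with a tree coloring, and let $uv$ be any edge. Then $K$ has a polytopal subdivision $K'$ with a tree coloring in the same colors such that:
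\begin{enumerate}
\item every new vertex lies in the relative interior of a simplex of $K$ containing $uv$;
\item every edge of $K'$ between old vertices is an edge of $K$ other than $uv$;
\item if a subcomplex $A\subset K$ is weakly flag, then so is its subdivision $A'\subset K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $uv$ is monochromatic, take the stellar subdivision by a vertex of its color, and use Lemma~\ref{lem:ins} and \eqref{eq:nonface}. Now let $c(u)\ne c(v)$.

{\it The construction.} Call a simplex $\tau$ of $K$ {\it special} if it is the union of $\{u,v\}$ and a monochromatic edge. No simplex contains two special simplices, so we can subdivide them independently. There are three types.
\begin{itemize}
\item If $\tau=\{u,v,v'\}$ with $c(v')=c(v)$, subdivide $\tau$ stellarly by a vertex $u_1$ of color $c(u)$.
\item If $\tau=\{u,u',v\}$ with $c(u')=c(u)$, subdivide $\tau$ stellarly by a vertex $v_1$ of color $c(v)$. Then treat $\{u,v,v_1\}$ as in the first type.
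\item If $\tau=\{u,v,a,b\}$ with $a,b$ of a third color, insert the ball $B$ of Lemma~\ref{lem:B}.
\end{itemize}
By Lemma~\ref{lem:ins}(1) we still have a polytopal sphere with a tree coloring. Now every simplex containing $uv$ is rainbow or has a unique monochromatic edge of the form $uu_1$. So by Lemma~\ref{lem:ins}(2) we may subdivide $uv$ stellarly by a vertex $w$ of color $c(v)$. Let $K'$ be the result. Property (1) is clear.

For each special $\tau$, its subdivision $\tau'\subset K'$ is weakly flag, and $\partial\tau'$ is an induced subcomplex of $\tau'$. For the third type this is Lemma~\ref{lem:B}(3). For the first two types there are only two colors, and neither diagonal of the boundary quadrangle is an edge.

{\it The simplices of $A'$.} If $uv\notin A$, then $A'=A$. Otherwise, since each $\partial\tau'$ is induced, the simplices of $A'$ are exactly the following:
\begin{itemize}
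\item[($\alpha$)] the simplices of $A$ not containing $uv$;
\item[($\beta$)] the sets $\{w\}\cup\sigma_0\cup\rho$, where $\sigma_0\subsetneq\{u,v\}$, $\rho\in\lk_A(uv)$, and $\rho\cup\{u,v\}$ is rainbow;
\item[($\gamma$)] the sets $\sigma_1\cup\rho$, where $\tau\in A$ is special, $\sigma_1\in\tau'$ contains an interior vertex of $\tau'$, and $\rho\in\lk_A\tau$.
\end{itemize}
Taking $A=K$ gives (2).

{\it Weak flagness.} Let $A$ be weakly flag, and let $\sigma$ be a set whose two-color parts are simplices of $A'$. In particular $\sigma$ is a clique, so it does not contain both $u$ and $v$. If $\sigma$ has only old vertices, then $\sigma\in A$, and $\sigma$ has type ($\alpha$).

Suppose that $\sigma$ contains an interior vertex $z$ of some $\tau'$. Then $\sigma=\sigma_1\cup\rho$, where $\sigma_1$ consists of vertices of $\tau'$ and $\rho$ of vertices of $\lk_A\tau$. The subcomplex $\tau'$ is induced in $A'$ and weakly flag, so $\sigma_1\in\tau'$. The colors of $\rho$ do not occur in $\tau$. For each color $l$ of $\rho$, the set $\rho_{\{l\}}\cup\{z\}$ is a simplex of type ($\gamma$), so $\rho_{\{l\}}\cup\tau\in A$. Hence all two-color parts of $\rho\cup\tau$ lie in $A$. Thus $\rho\cup\tau\in A$, and $\sigma$ has type ($\gamma$).

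Finally, suppose that $w$ is the only new vertex of $\sigma$. Put $\rho=\sigma\setminus\{u,v,w\}$. For each color $l$ of $\rho$, the set $\rho_{\{l\}}\cup\{w\}$ is a simplex of type ($\beta$), so $\rho_{\{l\}}\cup\{u,v\}$ is a rainbow simplex of $A$. Hence $\rho\cup\{u,v\}$ is a rainbow clique of $A$, and therefore a simplex. So $\sigma$ has type ($\beta$).
\end{proof}

\subsection{Flag polytopes with Hamiltonian subcomplexes}

It is known that edge subdivisions suffice to make a complex flag (see Lutz and Nevo \cite{LN16}). We prove a colored version, with Lemma~\ref{lem:edge} in place of edge subdivision.

\begin{proposition}\label{pr:flagify}
Every polytopal sphere $K$ with a tree coloring has a flag polytopal subdivision with a tree coloring in the same colors.
\end{proposition}
\begin{proof}
For a vertex $z$ of a subdivision of $K$, let $\kappa(z)$ be the smallest simplex of $K$ containing it. Call an edge $uv$ {\it bad} if neither of $\kappa(u)$, $\kappa(v)$ contains the other, and call $|\kappa(u)\cup\kappa(v)|$ its {\it size}. Starting from $K$, repeatedly apply Lemma~\ref{lem:edge} to a bad edge $uv$ of the least size $d$.

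Each new vertex $z$ satisfies $\kappa(z)\supset\kappa(u)\cup\kappa(v)$. Each new bad edge contains a new vertex $z$, so its size exceeds $|\kappa(z)|\geqslant d$. Thus the number of bad edges of size $d$ drops, and none of smaller size appears. Sizes are bounded, so the process ends with a subdivision $K'$ without bad edges.

By Lemma~\ref{lem:edge}(3), the subdivision of each simplex of $K$ is weakly flag. A minimal non-face of $K'$ with at least three vertices is a clique, so the simplices $\kappa(z)$ of its vertices form a chain. Hence it is a minimal non-face of the subdivision of one simplex of $K$, and has at most two colors. So $K'$ is weakly flag.

Now subdivide each monochromatic edge of $K'$ once, by a vertex of its color. By Lemma~\ref{lem:ins} the result $K''$ is a polytopal sphere with a tree coloring. Let $\sigma$ be a clique of $K''$. Its old vertices form a rainbow clique of $K'$, and by sparseness it contains at most one new vertex. If it contains none, it is a simplex, since $K'$ is weakly flag.

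Otherwise $\sigma=\{z\}\cup\sigma_0\cup\rho$, where $z$ subdivides an edge $e$, $\sigma_0\subsetneq e$, and $\rho$ consists of vertices of $\lk_{K'}e$. All two-color parts of $e\cup\rho$ are simplices of $K'$. So $e\cup\rho\in K'$, and $\sigma\in K''$. Thus $K''$ is flag.
\end{proof}

\begin{theorem}\label{th:flag}
For every $n\geqslant3$ and every $r\in\{n-1,n,n+1\}$ there is a flag simple $n$-polytope $P$ with a proper Hamiltonian $\C(n,r)$-subcomplex. For the induced coloring $\Lambda$ of rank $r+1$, the closed manifold $N(P,\Lambda)$ has a locally $\mathrm{CAT}(0)$ metric, is aspherical, and is a two-sheeted branched covering of $S^n$. For $r=n-1$ it is a small cover.
\end{theorem}
\begin{proof}
Any coloring of $\partial\Delta^n$ in $n+1$ or $n$ colors is a tree coloring. For $r=n-1$ use Proposition~\ref{pr:seed}. Proposition~\ref{pr:flagify} then gives a flag polytope $P$ with a tree coloring in $r$ colors. The sphere $K_P$ has at least $2n>r$ vertices, and its color classes are connected, so it has a monochromatic edge. By Proposition~\ref{pr:tree} we obtain the required subcomplex.

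The manifold $N(P,\Lambda)$ is the quotient of the real moment-angle manifold of $P$ by a free action that preserves its standard cubical structure. All vertex links of this structure equal $K_P$, which is flag. By Gromov's criterion the cubical metric is locally $\mathrm{CAT}(0)$, so $N(P,\Lambda)$ is aspherical (see \cite[Chapters 1 and 12]{D08}).
\end{proof}

\begin{remark}
The smallest-rank examples show that Theorem~\ref{th:geom} reflects a restriction on geometric structures, and not on asphericity, even among small covers. We do not control the topology of the components of the branch set in Theorem~\ref{th:flag}. In particular, the theorem does not answer the question of Martelli \cite{M24} on links of $(n-2)$-tori in $S^n$, $n>4$, with aspherical complement.
\end{remark}

\end{document}
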